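\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}
\newcommand{\epf}{\hfill$\square$\medskip}

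\begin{document}

\begin{center}
{\Large\bf Stochastic nonlinear Schr\"odinger equations\\[1mm]
in the energy space: a short proof by splitting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.} We give a short proof of the theorem of
Barbu, R\"ockner and Zhang on the global well-posedness in $H^1(\R^d)$ of
nonlinear Schr\"odinger equations with linear multiplicative noise. It
covers all dimensions, the full focusing and defocusing ranges of
exponents, non-conservative noise and all Strichartz pairs. The solution
is shown to depend continuously on the initial datum and on the path of
the noise in the uniform norm. For piecewise constant paths the equation
is the deterministic one, interrupted by multiplications, and the energy
is controlled by a discrete supermartingale. The proof needs no It\^o
formula for the Hamiltonian, no construction by stopping times and no
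Strichartz estimates for variable coefficients.}
\end{quote}

\section{Introduction and main results}

We are concerned with the Cauchy problem
\begin{equation}\label{equax}
 i\,dX=\Delta X\,dt+\lambda|X|^{\alpha-1}X\,dt-i\mu X\,dt+iX\,dW,
 \qquad X(0)=x,
\end{equation}
on $(0,T)\times\R^d$, where $\lambda=\pm1$ and
\[
 W(t,\xi)=\sum_{j=1}^N\mu_je_j(\xi)\beta_j(t),\qquad
 \mu(\xi)=\frac12\sum_{j=1}^N|\mu_j|^2e_j^2(\xi).
\]
The $\mu_j$ are complex numbers, the $e_j$ are real functions and
$N<\infty$. The $\beta_j$ are independent real Brownian motions with
continuous paths on a complete probability space
$(\Omega,\mathscr F,\PP)$, and $(\mathscr F_t)$ is their natural
filtration, augmented by the null sets. The noise is called conservative
if $\Re\mu_j=0$ for all $j$.

Without noise, global well-posedness in $H^1$ is classical
\cite{GV79,K87,C03} under the condition
\begin{equation}\label{range}
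 1<\alpha<1+\frac4{(d-2)_+}\quad\mbox{if }\lambda=-1,\qquad
 1<\alpha<1+\frac4d\quad\mbox{if }\lambda=1,
\end{equation}
where $4/0=\infty$. We assume \eqref{range} throughout.

In the stochastic case, de Bouard and Debussche \cite{BD03} treated
conservative noise for part of this range. Barbu, R\"ockner and Zhang
\cite{BRZ16} reached the whole range, for arbitrary complex $\mu_j$, by
the rescaling $X=e^Wy$ of \cite{BRZ14}. Their proof uses the Strichartz
estimates of \cite{MMT08} for large perturbations of the Laplacian, an
iteration along stopping times, and an It\^o formula for the Hamiltonian
which is justified by several regularizations. A different route goes
through stochastic Strichartz estimates \cite{BM14,H18}. In this way
Sauerbrey and van Winden \cite{SW26} recently obtained local solutions in
$H^1$ for all subcritical exponents under much weaker assumptions on the
noise, and global ones for conservative noise. Their main theorem does
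not address pathwise dependence on the initial datum.

Our aim is a simpler proof of the main result of
\cite[Theorem 1.2]{BRZ16}. We keep the hypothesis and the notion of
solution of that paper.

\begin{enumerate}
\item[\bf (H1).] For $1\le j\le N$ we have $e_j\in C_b^\infty(\R^d)$, and
$\zeta(\xi)\,\partial^\kappa e_j(\xi)\to0$ as $|\xi|\to\infty$ whenever
$|\kappa|\le3$. Here $\zeta=1+|\xi|^2$ if $d\ne2$, and
$\zeta=(1+|\xi|^2)\ln^2(3+|\xi|^2)$ if $d=2$.
\end{enumerate}

Put $g(u)=|u|^{\alpha-1}u$ and $\cA(u)=-i(\Delta u+\lambda g(u))$. By
Sobolev's imbedding, $g$ and $\cA$ are continuous from $H^1$ to $H^{-1}$
and bounded on bounded sets.

\begin{definition}\label{defx}
Let $X$ be a continuous adapted $H^1$-valued process on $[0,T]$ and let
$\tau\le T$ be a stopping time. We call $(X,\tau)$ a strong solution of
\eqref{equax} if, $\PP$-a.s.,
\[
 X(t)=x+\int_0^t\big(\cA(X)-\mu X\big)\,ds+\int_0^tX\,dW
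 \quad\mbox{in }H^{-1},\quad 0\le t\le\tau .
\]
Uniqueness means that any two strong solutions $(X_1,\tau_1)$,
$(X_2,\tau_2)$ agree on $[0,\tau_1\wedge\tau_2]$, $\PP$-a.s.
\end{definition}

A Strichartz pair is a pair $(\rho,\gamma)\in[2,\infty]^2$ with
$\frac2\gamma=\frac d2-\frac d\rho$ and $(d,\rho)\ne(2,\infty)$.

\begin{theorem}\label{thmx}
Assume (H1) and \eqref{range}, and let $0<T<\infty$. For each $x\in H^1$,
equation \eqref{equax} has a unique strong solution $(X,T)$. It satisfies
\begin{equation}\label{moments}
 \E\sup_{0\le t\le T}
 \Big(|X(t)|_{H^1}^2+|X(t)|_{L^{\alpha+1}}^{\alpha+1}\Big)^r<\infty,
 \qquad 1\le r<\infty,
\end{equation}
and $X\in L^\gamma(0,T;W^{1,\rho})$, $\PP$-a.s., for every Strichartz
pair $(\rho,\gamma)$.

Moreover, the dependence on $x$ is pathwise continuous. Precisely, there
are versions $X(\cdot,x,\omega)$ of the solutions and open sets
$\cD(\omega)\subset H^1$, with $\PP(x\in\cD)=1$ for every $x$, such that
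for every $\omega$ and every Strichartz pair the map
\[
 \cD(\omega)\ni x\longmapsto X(\cdot,x,\omega)\in
 C([0,T];H^1)\cap L^\gamma(0,T;W^{1,\rho})
\]
is continuous in the $H^1$ topology.
\end{theorem}

The case $r=1$ of \eqref{moments} says that
$X\in L^2(\Omega;C([0,T];H^1))\cap
L^{\alpha+1}(\Omega;C([0,T];L^{\alpha+1}))$.

\begin{remark}\rm
In \cite{BRZ16} the last assertion is worded as continuity of
$x\mapsto X(\cdot,x,\omega)$ for a.e.\ $\omega$. Global existence is
obtained there outside a null set which depends on the datum, and the
proof of continuity fixes a sequence $x_m\to x$ and shows that the
solutions converge almost surely. Theorem \ref{thmx} contains this, with
one null set for all sequences tending to $x$. One could also ask for a
single null set outside which all data have global solutions, that is,
for $\cD(\omega)=H^1$ a.s. We prove this for conservative noise in
Proposition \ref{cons}. For non-conservative noise it is not proved here,
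and the argument of \cite{BRZ16} does not give it either.
\end{remark}

The proof rests on one observation: the rescaled equation makes sense for
discontinuous noise paths, and its solution is continuous in the path for
the uniform norm. We may therefore replace the noise by a step function.
The solution then follows the deterministic flow, which conserves the
energy, and is multiplied at the jump times by independent Gaussian
exponentials. The effect of one multiplication on the energy is given by
Taylor's formula in finitely many variables. Global existence,
adaptedness and \eqref{moments} all pass to the limit. The same
continuity statement gives the dependence on the initial datum.

Several ingredients are borrowed. Restarting the rescaling on short
intervals, so that the lower order terms become small, is an idea of
Zhang \cite{Z23}; see also \cite{HRSZ23}. We use it to work with the free
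group only, in local smoothing spaces like those of \cite{Z22,Z23}. The
fixed point argument with two norms is Kato's \cite{K87}. Splitting
schemes for \eqref{equax} are well known in numerical analysis, where
they approximate a solution already known to exist \cite{L13,CHLZ19}.
Friz and Oberhauser \cite{FO11} derive convergence of splitting schemes
from continuity in the driving signal, and a jump-by-jump energy balance
for conservative L\'evy noise appears in \cite{LXYZ26}. What we add is the
use of the splitting scheme as a replacement for the stochastic calculus
of the energy and for the construction by stopping times. Apart from
textbook facts, the proof of Theorem \ref{thmx} quotes only the free
Strichartz estimates \eqref{KT} and the deterministic theorem recalled in
Section \ref{sec-en}.

Section \ref{sec-loc} contains the pathwise theory and Section
\ref{sec-en} the energy estimate. They are combined in Section
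\ref{sec-main}. The Appendix proves the linear estimate that we use.

\medskip\noindent{\bf Notations.} We write $|\cdot|_2=|\cdot|_{L^2}$,
$|u|_{W^{1,\rho}}=|u|_{L^\rho}+\sum_k|\partial_ku|_{L^\rho}$,
$H^1=W^{1,2}$ and $\jp\xi=(1+|\xi|^2)^{1/2}$. The spaces
$L^\gamma(I;L^\rho)$ are the usual mixed norm spaces, and
$S(t)=e^{-it\Delta}$. We set
\[
 p=\alpha+1,\qquad q=\frac{4(\alpha+1)}{d(\alpha-1)},
\]
so that $(p,q)$ is a Strichartz pair with $q>2$. Recall that
$H^1\subset L^\rho$ for every Strichartz pair, and that functions in
$W^{1,\infty}$ are bounded multipliers on $W^{1,\rho}$ and on $H^\sigma$,
$|\sigma|\le1$. The constants $C$, $c$ may change at each occurrence.

\section{Local results}\label{sec-loc}

Let $V$ be the complex linear span of the functions $e_j$ and $e_j^2$. It
is finite dimensional, and by (H1) we can give it the norm
$|z|_V=\max_{|\kappa|\le3}|\jp\xi^2\partial^\kappa z|_{L^\infty}$. By a
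\emph{path} we mean a bounded right-continuous function from an interval
to $V$.

\begin{definition}\label{defz}
Let $z$ be a path and let $I$ be an interval containing its left endpoint
$s$. A function $u:I\to H^1$ is a $z$-solution on $I$ if $y=e^{-z}u$
belongs to $C(I;H^1)$ and
\begin{equation}\label{equay}
 y(t)=y(s)+\int_s^te^{-z(r)}\cA\big(e^{z(r)}y(r)\big)\,dr
 \quad\mbox{in }H^{-1},\quad t\in I.
\end{equation}
\end{definition}

Such solutions can be restricted and glued. They do not change if a fixed
element of $V$ is added to $z$, so we may always assume $z(s)=0$.

Fix a Strichartz pair $(\rho,\gamma)$ and put
$\|u\|_{\cY(I)}=\sup_{t\in I}|u(t)|_{H^1}+\|u\|_{L^\gamma(I;W^{1,\rho})}$.
The constants below depend on this pair. The solutions do not, by part
(i) of the following theorem, which is the main result of the section.

\begin{theorem}\label{local}
\begin{enumerate}
\item[(i)] For any path $z$, two $z$-solutions on $I$ with the same value
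at the left endpoint coincide.
\item[(ii)] Let $z\in C([0,T];V)$ and $x\in H^1$. There is a maximal
$z$-solution $u$ with $u(0)=x$. Either it is defined on $[0,T]$, or it is
defined on some $[0,T^*)$ and is unbounded in $H^1$.
\item[(iii)] Suppose that this $u$ is defined on $[0,t]$. Then
$u\in\cY([0,t])$. If $x_n\to x$ in $H^1$ and the paths $z_n$ converge
uniformly to $z$, then for large $n$ the $z_n$-solution $u_n$ with
$u_n(0)=x_n$ exists on $[0,t]$, and $u_n\to u$ in $\cY([0,t])$.
\end{enumerate}
\end{theorem}

The path which corresponds to \eqref{equax} is
\[
 Z(t)=W(t)-t(\mu+\wt\mu),\qquad \wt\mu=\frac12\sum_{j=1}^N\mu_j^2e_j^2 .
\]

\begin{lemma}\label{rescale}
Let $X$ be a continuous adapted $H^1$-valued process with $X(0)=x$ a.s.,
and let $\tau\le T$ be a stopping time. Then $(X,\tau)$ is a strong
solution if and only if $X$ is a.s.\ a $Z$-solution on $[0,\tau]$.
\end{lemma}

\pf{Proof.} The maps $(z,u)\mapsto e^{\pm z}u$ are smooth from
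$V\times H^{-1}$ to $H^{-1}$, with derivatives bounded on bounded sets.
So the ordinary It\^o formula in Hilbert space \cite[Chapter 4]{DZ14}
applies to them, for processes stopped at $\tau$. We have
\[
 de^{Z}=e^{Z}(dW-\mu\,dt),\qquad
 de^{-Z}=e^{-Z}\big(-dW+(\mu+2\wt\mu)\,dt\big).
\]
If $(X,\tau)$ is a strong solution, the cross variation of $e^{-Z}$ and
$X$ is $-2\wt\mu e^{-Z}X\,dt$, whence $d(e^{-Z}X)=e^{-Z}\cA(X)\,dt$.
Conversely, if $y=e^{-Z}X$ satisfies this equation, then
$dX=d(e^Zy)=\cA(X)\,dt+X(dW-\mu\,dt)$. \epf

We next state the linear estimate. Let $\cK$ and $\cK'$ be the mutually
dual Hilbert spaces with norms
\[
 |u|_{\cK}=|\jp\xi^{-1}u|_{H^{1/2}},\qquad
 |f|_{\cK'}=|\jp\xi f|_{H^{-1/2}} .
\]
For $I=[s,s']$ with $|I|\le1$ set $Gf(t)=\int_s^tS(t-r)f(r)\,dr$ and
\begin{align*}
 \cX&=L^\infty(I;L^2)\cap L^q(I;L^p)\cap L^\gamma(I;L^\rho)\cap L^2(I;\cK),\\
 \cN&=L^{q'}(I;L^{p'})+L^2(I;\cK').
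\end{align*}
Note that $C(I;H^1)\subset\cX$ and $\cN\subset L^1(I;H^{-1})$.

\begin{lemma}\label{linear}
If $x\in L^2$ and $f\in\cN$, then $u=S(\cdot-s)x+Gf$ belongs to
$C(I;L^2)$, and
$\|u\|_{\cX}\le C_0(|x|_2+\|f\|_{\cN})$ with $C_0$ independent of $I$.
\end{lemma}

This is a form of the classical Strichartz and local smoothing estimates
for the free group. A proof is given in the Appendix.

\begin{proposition}\label{short}
For every $R>0$ there is $\delta(R)\in(0,1]$ with the following property.
Let $I=[s,s']$ with $|I|\le\delta(R)$. If $|x|_{H^1}\le R$ and the path
$z$ satisfies $\sup_I|z-z(s)|_V\le\delta(R)$, then there is a
$z$-solution $u\in\cY(I)$ with $u(s)=x$. The map $(x,z)\mapsto u$ is
continuous for the $H^1$ norm of $x$ and the uniform norm of $z$.
\end{proposition}

\pf{Proof.} Assume $z(s)=0$. Equation \eqref{equay} reads
$\partial_ty=-i\Delta y+F(z,y)$, where
\[
 F(z,y)=-i\big(B_zy+\lambda a_zg(y)\big),\quad
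 B_z=2\nabla z\cdot\nabla+\Delta z+\nabla z\cdot\nabla z,\quad
 a_z=e^{(\alpha-1)\Re z}.
\]
For $y\in C(I;H^1)$ we have $F(z,y)\in L^\infty(I;H^{-1})$, so
\eqref{equay} with $y(s)=x$ is equivalent to
\[
 y=\Phi(y):=S(\cdot-s)x+GF(z,y).
\]
Let $g'$ be the real derivative of the $C^1$ map $g$, so that
$|g'(y)|\le\alpha|y|^{\alpha-1}$. Then
$\partial_kF(z,y)=L(z,y)\partial_ky+Q_k(z,y)$ with
\[
 L(z,y)v=-i\big(B_zv+\lambda a_zg'(y)v\big),\qquad
 Q_k(z,y)=-i\big([\partial_k,B_z]y+\lambda(\partial_ka_z)g(y)\big).
\]

\pf{Step 1. Estimates.} For an operator $P=b\cdot\nabla+b_0$ we have
\[
 \jp\xi P\jp\xi=\jp\xi^2b\cdot\nabla+\xi\cdot b+\jp\xi^2b_0 .
\]
Hence $P$ maps $\cK$ to $\cK'$ with norm at most
$C(|\jp\xi^2b|_{W^{1,\infty}}+|\jp\xi^2b_0|_{L^\infty})$. It follows that
on the unit ball of $V$ the operators $B_z$ and $[\partial_k,B_z]$, from
$\cK$ to $\cK'$, are Lipschitz functions of $z$ which vanish at $z=0$.
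Also $a_z\in W^{1,\infty}$ is a Lipschitz function of $z$ there. For the
nonlinear terms, H\"older's inequality and $H^1\subset L^p$ give
\[
 \big\||y|^{\alpha-1}v\big\|_{L^{q'}(I;L^{p'})}
 \le C|I|^{1-2/q}\|y\|_{L^\infty(I;H^1)}^{\alpha-1}\|v\|_{L^q(I;L^p)} .
\]
Suppose that $|I|\le\delta\le1$, that $\sup_I|z|_V\le\delta$, and that
$y,\wt y$ are bounded by $M$ in $L^\infty(I;H^1)$. With
$\ve=C(\delta+\delta^{1-2/q}M^{\alpha-1})$ we obtain
\begin{gather}
 \|F(z,y)-F(z,\wt y)\|_{\cN}\le\ve\|y-\wt y\|_{\cX},\label{lip}\\
 \|L(z,y)v\|_{\cN}\le\ve\|v\|_{\cX},\qquad
 \sum_k\|Q_k(z,y)\|_{\cN}\le\ve\|y\|_{\cX}.\label{der}
\end{gather}

\pf{Step 2. Existence.} Put
$\|y\|_{\cX^1}=\|y\|_{\cX}+\sum_k\|\partial_ky\|_{\cX}$. Take $M=2C_0R$
and choose $\delta=\delta(R)$ so that $C_0\ve\le\frac14$. The ball
$\{\|y\|_{\cX^1}\le M\}$ is complete for the metric of $\cX$, by weak
lower semicontinuity of the norms. For $y$ in this ball, apply Lemma
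\ref{linear} to $\Phi(y)$ and to its first derivatives. Since $F(z,0)=0$,
\eqref{lip} and \eqref{der} show that $\Phi(y)\in C(I;H^1)$ and
\[
 \|\Phi(y)\|_{\cX^1}\le C_0R+2C_0\ve M\le M .
\]
By \eqref{lip}, $\Phi$ is a contraction for the metric of $\cX$. Its fixed
point $y$ gives the solution $u=e^zy\in\cY(I)$.

\pf{Step 3. Continuity.} Let $(x_n,z_n)\to(x,z)$ satisfy the hypotheses,
with $z_n(s)=0$, and let $y_n$ be the corresponding fixed points. By
\eqref{lip} and Step 1,
\[
 \tfrac34\|y_n-y\|_{\cX}\le
 C_0|x_n-x|_2+C_0\|F(z_n,y)-F(z,y)\|_{\cN}\to0 .
\]
In the same way, \eqref{der} gives
\begin{align*}
 \tfrac34\|\partial_k(y_n-y)\|_{\cX}\le{}&C_0|\partial_k(x_n-x)|_2
 +C_0\|Q_k(z_n,y_n)-Q_k(z,y)\|_{\cN}\\
 &+C_0\|(L(z_n,y_n)-L(z,y))\partial_ky\|_{\cN}.
\end{align*}
By Step 1 and the convergence in $\cX$, the right side tends to zero
provided that
\begin{equation}\label{nem}
 (g'(y_n)-g'(y))\partial_ky\to0\quad\mbox{in }L^{q'}(I;L^{p'}).
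\end{equation}
For each $t$, the sequence $y_n(t)$ converges to $y(t)$ in $L^2$ and is
bounded in $H^1$, so it converges in $L^p$ by the Gagliardo--Nirenberg
inequality. As $g'$ is continuous and $|g'(y)|\le\alpha|y|^{p-2}$, we get
$g'(y_n(t))\to g'(y(t))$ in $L^{p/(p-2)}$, with a bound uniform in $n$
and $t$. Since $\partial_ky\in L^q(I;L^p)$ and $q'<q$, \eqref{nem} follows
by dominated convergence in $t$. Thus $y_n\to y$ in $\cX^1$, and
$e^{z_n}y_n\to e^zy$ in $\cY(I)$. \epf

\pf{Proof of Theorem \ref{local}.} (i) The rescaled functions $y,\wt y$ of
the two solutions are continuous. Suppose that they differ somewhere, and
let $s$ be the last time up to which they agree. Normalize $z(s)=0$, and
let $M$ bound both functions in $H^1$ near $s$. By right-continuity of
$z$, \eqref{lip} holds with $C_0\ve\le\frac14$ on a short interval
$[s,s']$. On this interval $y$ and $\wt y$ lie in $\cX$ and are fixed
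points of the same map $\Phi$. So they agree there, a contradiction.

(ii) By Proposition \ref{short} and (i), a maximal solution exists, and it
cannot end with a closed interval $[0,t]$, $t<T$. Suppose that its
interval is $[0,T^*)$ and that $|u|_{H^1}\le R$ there. For $s$ close to
$T^*$, Proposition \ref{short} applies on $[s,T^*]$ with datum $u(s)$.
This contradicts maximality.

(iii) Let $R=1+\sup_{[0,t]}|u|_{H^1}$. Divide $[0,t]$ into finitely many
intervals of length at most $\delta(R)$, on each of which $z$ oscillates
by at most $\delta(R)/2$. For large $n$, the oscillation of $z_n$ on each
of them is at most $\delta(R)$. Apply Proposition \ref{short} and (i) on
these intervals in turn. At each stage the values of $u_n$ at the right
endpoint converge to that of $u$ in $H^1$. They are therefore eventually
bounded by $R$ and serve as data for the next stage. \epf

\section{A priori estimate of the energy}\label{sec-en}

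Let $H(u)=\frac12|\nabla u|_2^2-\frac\lambda p|u|_{L^p}^p$ be the
Hamiltonian. We use the following deterministic theorem
(\cite{GV79,K87}; see \cite[Chapters 4 and 6]{C03}).

\begin{quote}\it
Under \eqref{range}, for every $x\in H^1$ the equation
$\partial_tu=\cA(u)$, $u(0)=x$, has a solution $u(t)=\Psi_tx$ in
$C([0,\infty);H^1)$. Each $\Psi_t$ is continuous on $H^1$ and preserves
$|\cdot|_2$ and $H$.
\end{quote}

We combine the two conserved quantities into
\[
 \cE(u)=H(u)+K(1+|u|_2^2)^m .
\]
If $\lambda=-1$, take $K=m=1$. If $\lambda=1$, then $d(\alpha-1)/2<2$.
By the Gagliardo--Nirenberg and Young inequalities we can then choose
$K,m\ge1$ such that
$\frac1p|u|_{L^p}^p\le\frac14|\nabla u|_2^2+(K-1)(1+|u|_2^2)^m$.
In both cases $\cE$ is continuous on $H^1$, invariant under $\Psi_t$, and
\begin{equation}\label{coerc}
 |u|_{H^1}^2+|u|_{L^p}^p+(1+|u|_2^2)^m\le C\,\cE(u).
\end{equation}

For $n\ge1$ let $h=T/n$ and $t_k=kh$. Define $X_n(0)=x$ and
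\begin{equation}\label{scheme}
 \begin{aligned}
 X_n(t)&=\Psi_{t-t_k}X_n(t_k),\qquad t_k\le t<t_{k+1},\\
 X_n(t_{k+1})&=e^{Z(t_{k+1})-Z(t_k)}\,\Psi_hX_n(t_k).
 \end{aligned}
\end{equation}
This process is defined on all of $[0,T]$. It is adapted, because
$X_n(t)$ is a continuous function of the variables $Z(t_k)$, $t_k\le t$.
Let $Z_n$ be the step path equal to $Z(t_k)$ on $[t_k,t_{k+1})$, with
$Z_n(T)=Z(T)$. The second line of \eqref{scheme} says exactly that
$e^{-Z_n}X_n$ has no jumps. Together with the first line, this shows that
\begin{equation}\label{step}
 X_n\mbox{ is the $Z_n$-solution on $[0,T]$ with initial value }x .
\end{equation}

\begin{theorem}\label{energy}
For every $r\ge1$ there is $C(r,T)$, independent of $n$ and $x$, such that
\[
 \E\sup_{0\le t\le T}\cE(X_n(t))^r\le C(r,T)\,\cE(x)^r .
\]
\end{theorem}

The proof reduces to the effect of a single jump.

\begin{lemma}\label{kick}
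For every $r\ge1$ there is $C=C(r,T)$ such that, for all $u\in H^1$,
$z\in V$ and $0<h\le T$,
\[
 \cE(e^zu)^r\le e^{C|z|_V}\cE(u)^r,\qquad
 \E\,\cE(e^{Z(h)}u)^r\le e^{Ch}\cE(u)^r .
\]
\end{lemma}

\pf{Proof.} Put $f(\sigma)=\cE(e^{\sigma z}u)^r$ for $\sigma\in\R$. We
claim that, with $C$ independent of $u$ and $z$,
\begin{equation}\label{fder}
 |f'(\sigma)|\le C|z|_Vf(\sigma),\qquad
 |f''(\sigma)|\le C|z|_V^2f(\sigma).
\end{equation}
Replacing $u$ by $e^{\sigma z}u$, we may take $\sigma=0$, and by the chain
rule we may take $r=1$. The first two derivatives of
$\frac12|\nabla(e^{\sigma z}u)|_2^2$ at $\sigma=0$ are
\[
 \Re\int\nabla(zu)\cdot\nabla\bar u\,d\xi\qquad\mbox{and}\qquad
 |\nabla(zu)|_2^2+\Re\int\nabla(z^2u)\cdot\nabla\bar u\,d\xi .
\]
For $l=2$ and $l=p$, the $j$-th derivative of $|e^{\sigma z}u|_{L^l}^l$ at
$\sigma=0$ is $\int(l\Re z)^j|u|^l\,d\xi$. So \eqref{fder} follows from
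\eqref{coerc}.

By \eqref{fder}, $f(\sigma)\le e^{C|z|_V}f(0)$ on $[0,1]$, which gives the
first assertion. Taylor's formula now yields
\[
 \cE(e^zu)^r\le\cE(u)^r\Big(1+\ell(z)+C|z|_V^2e^{C|z|_V}\Big),
\]
where $\ell(z)=f'(0)/f(0)$ is real-linear in $z$ and
$|\ell(z)|\le C|z|_V$. The variable $Z(h)$ has the law of
$\sqrt h\,W(1)-h(\mu+\wt\mu)$, and $W(1)$ is a centered Gaussian vector in
the finite dimensional space $V$. Hence
\[
 \E\,\ell(Z(h))=-h\,\ell(\mu+\wt\mu)\le Ch,\qquad
 \E\big(|Z(h)|_V^2e^{C|Z(h)|_V}\big)\le C'h,
\]
and the second assertion follows. \epf

\pf{Proof of Theorem \ref{energy}.} The increment $Z(t_{k+1})-Z(t_k)$ is
independent of $\mathscr F_{t_k}$ and has the law of $Z(h)$. By Lemma
\ref{kick} with exponent $r+1$ and the invariance of $\cE$ under $\Psi_h$,
the sequence
\[
 e^{-Ct_k}\,\cE(X_n(t_k))^{r+1},\qquad 0\le k\le n,
\]
is a nonnegative supermartingale. Since $\cE(X_n(t))$ is constant on each
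$[t_k,t_{k+1})$, the maximal inequality for such supermartingales gives
\[
 \PP\Big(\sup_{0\le t\le T}\cE(X_n(t))>b\,\cE(x)\Big)\le e^{CT}b^{-r-1},
 \qquad b\ge1 .
\]
Integrating against $rb^{r-1}\,db$, we obtain the theorem with
$C(r,T)=1+re^{CT}$. \epf

\section{Proof of Theorem \ref{thmx}}\label{sec-main}

Let $\cD(\omega)$ be the set of $x\in H^1$ for which the
$Z(\omega)$-solution with initial value $x$ exists on $[0,T]$. Denote this
solution by $X(\cdot,x,\omega)$, and put $X(\cdot,x,\omega)=0$ for
$x\notin\cD(\omega)$. Theorem \ref{local} (iii), with $z_n=z=Z(\omega)$,
shows that $\cD(\omega)$ is open and that $x\mapsto X(\cdot,x,\omega)$ is
continuous from $\cD(\omega)$ to
$C([0,T];H^1)\cap L^\gamma(0,T;W^{1,\rho})$, for every Strichartz pair.

Now fix $x\in H^1$ and set
\[
 \Gamma=\liminf_{n\to\infty}\ \sup_{0\le t\le T}\cE(X_n(t)).
\]
By Theorem \ref{energy} and Fatou's lemma, $\E\,\Gamma^r<\infty$ for all
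$r\ge1$. Take any $\omega$ with $\Gamma(\omega)<\infty$, and let $u$ be
the maximal $Z(\omega)$-solution with $u(0)=x$. The paths $Z_n(\omega)$
converge uniformly to $Z(\omega)$. So, by \eqref{step} and Theorem
\ref{local} (i), (iii), for every $t$ in the interval of existence of $u$,
\begin{equation}\label{limit}
 X_n(t,\omega)\to u(t)\ \mbox{ in }H^1,\qquad\mbox{and hence}\qquad
 \cE(u(t))\le\Gamma(\omega).
\end{equation}
By \eqref{coerc}, $u$ is bounded in $H^1$. Theorem \ref{local} (ii) then
shows that $x\in\cD(\omega)$. Consequently $\PP(x\in\cD)=1$.

By \eqref{limit}, $X(t)=X(t,x,\cdot)$ is the almost sure limit of the
$\mathscr F_t$-measurable variables $X_n(t)$, so the continuous process
$X$ is adapted. By Lemma \ref{rescale}, $(X,T)$ is a strong solution. The
bound $\sup_t\cE(X(t))\le\Gamma$ and \eqref{coerc} give \eqref{moments}.
Finally, any strong solution $(X',\tau)$ is a.s.\ a $Z$-solution on
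$[0,\tau]$ by Lemma \ref{rescale}, so uniqueness follows from Theorem
\ref{local} (i). \epf

We add a complement, which is not needed for Theorem \ref{thmx}.

\begin{proposition}\label{cons}
If the noise is conservative, then $\cD(\omega)=H^1$ for every $\omega$.
\end{proposition}

\pf{Proof.} We use the localized virial identities for $H^1$ solutions of
$\partial_tu=\cA(u)$ (see \cite{OT91} and \cite[Section 6.5]{C03}). For
real $\vartheta\in C_b^\infty$ and $J=\Im(\bar u\nabla u)$ they read
\begin{align*}
 \frac d{dt}\int\vartheta|u|^2&=-2\int\nabla\vartheta\cdot J,\\
 \frac d{dt}\int\nabla\vartheta\cdot J&=\int\Big(
 -2\Re\sum_{j,l}\partial_j\partial_l\vartheta\,\partial_ju\,\partial_l\bar u
 +\frac12\Delta^2\vartheta\,|u|^2
 +\lambda\frac{\alpha-1}{\alpha+1}\Delta\vartheta\,|u|^p\Big).
\end{align*}
For conservative noise $\mu+\wt\mu=0$, so $Z$ is purely imaginary. Let
$y_n=e^{-Z_n}X_n$. On $[t_k,t_{k+1})$, with $Z(t_k)=i\vartheta$ and
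$u=X_n$,
\[
 \cE(y_n)=\cE(u)-\int\nabla\vartheta\cdot J
 +\frac12\int|\nabla\vartheta|^2|u|^2 .
\]
The first term is constant. By the two identities, \eqref{coerc} and Lemma
\ref{kick}, we get $|\frac d{dt}\cE(y_n)|\le C\cE(u)\le C'\cE(y_n)$, with
constants controlled by $\sup_t|Z(t,\omega)|_V$. Since $y_n$ is continuous
in $H^1$, Gronwall's lemma and Lemma \ref{kick} give
$\sup_t\cE(X_n(t))\le C(\omega)\cE(x)$ for all $n$ and $x$. Thus
$\Gamma(\omega)<\infty$ for every $x$, which implies $x\in\cD(\omega)$ as
above. \epf

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{linear}.} The smoothing effect goes back
to \cite{CS88,S87,V88,KPV93}, and its combination with Strichartz norms to
\cite{RV93,IK05}. Following the method of \cite{KPV93,IK05}, we derive the
form that we need from the Strichartz estimates \cite{KT98}: for every
Strichartz pair $(\rho,\gamma)$,
\begin{equation}\label{KT}
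 \|S(\cdot)x\|_{L^\gamma(\R;L^\rho)}\le C|x|_2,\qquad
 \|Gf\|_{L^\gamma(I;L^\rho)}\le C\|f\|_{L^{q'}(I;L^{p'})} .
\end{equation}
It suffices to prove, for every Strichartz pair, that
\begin{equation}\label{goal}
 \|Gf\|_{L^\gamma(I;L^\rho)}+\|Gf\|_{L^2(I;\cK)}\le C\|f\|_{L^2(I;\cK')} .
\end{equation}
Indeed, time reversal and complex conjugation turn $G$ into its adjoint.
So the dual of \eqref{goal} for the pair $(p,q)$ bounds $G$ from
$L^{q'}(I;L^{p'})$ to $L^2(I;\cK)$. For the pair $(2,\infty)$,
\eqref{goal} gives $|\int_IS(s-r)f(r)\,dr|_2\le C\|f\|_{L^2(I;\cK')}$,
whose dual is $\|S(\cdot-s)x\|_{L^2(I;\cK)}\le C|x|_2$. The remaining
bounds are in \eqref{KT}, and continuity in $L^2$ follows by density.

We first rewrite the norms. Let $\Lambda=(1-\Delta)^{1/4}$. The functions
$\jp\xi^{-1}$ and $\xi_j\jp\xi^{-1}$ belong to $W^{1,\infty}$, and
$\jp\xi=\jp\xi^{-1}+\sum_j(\xi_j\jp\xi^{-1})\xi_j$. Together with
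Plancherel's theorem and Leibniz' rule, this gives
\[
 |f|_{\cK'}\simeq|f|_{H^{-1/2}}+|\xi f|_{H^{-1/2}}
 \simeq\big|\jp\eta^{-1/2}(|\wh f|+|\nabla_\eta\wh f|)\big|_2
 \simeq|\jp\xi\Lambda^{-1}f|_2 .
\]
By duality, $|u|_{\cK}\simeq|\jp\xi^{-1}\Lambda u|_2$.

By density we may assume in \eqref{goal} that $f$ is a Schwartz function
on $\R^{1+d}$ which vanishes for $t\notin I$. From now on
$\wh f(\nu,\eta)$ is its space-time Fourier transform, and
\[
 A:=\big\|\jp\eta^{-1/2}(|\wh f|+|\nabla_\eta\wh f|)\big\|_{L^2(\R^{1+d})}
 \simeq\|f\|_{L^2(I;\cK')} .
\]
We extend $G$ to all Schwartz functions by integrating from $-\infty$.
Inserting the factor $e^{-\epsilon(t-r)}$, we see that $G$ is the limit,
as $\epsilon\downarrow0$, of the Fourier multipliers
$(\epsilon+i(\nu-|\eta|^2))^{-1}$.

Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$.
Choose also a smooth partition of unity $\psi_1,\dots,\psi_d$ on
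$\R^d\setminus\{0\}$, homogeneous of degree zero, with
$\eta_j^2\ge|\eta|^2/(2d)$ on the support of $\psi_j$. Put
$\chi_1=\chi(|\eta|)$ and $\chi_2=\chi(4d(\nu-|\eta|^2)/|\eta|^2)$, and
write $f=f_{\rm low}+f_0+f_1+\dots+f_d$ with
\[
 \wh f_{\rm low}=\chi_1\wh f,\qquad
 \wh f_0=(1-\chi_1)(1-\chi_2)\wh f,\qquad
 \wh f_j=(1-\chi_1)\chi_2\psi_j\wh f .
\]
These multipliers are smooth and bounded with all their derivatives. So
each piece is a Schwartz function whose norm $A$ is at most a constant
times that of $f$.

\pf{Step 1. Low frequencies.} The function $f_{\rm low}$ vanishes for
$t\notin I$. Hence
$\|Gf_{\rm low}\|_{L^\infty(I;H^1)}\le\|f_{\rm low}\|_{L^1(I;H^1)}\le CA$,
up to equivalence of norms. This suffices, because
$H^1\subset L^\rho\cap\cK$ and $|I|\le1$.

\pf{Step 2. Away from the paraboloid.} On the support of $\wh f_0$ we have
$|\nu-|\eta|^2|\ge c(|\nu|+\jp\eta^2)$. So $u=Gf_0$ satisfies
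\[
 \|u\|_{L^2(\R;H^{3/2})}+\|\partial_tu\|_{L^2(\R;H^{-1/2})}\le CA .
\]
Therefore $u$ is bounded by $CA$ in $L^\infty(\R;H^{1/2})$ and, by
interpolation, in $L^\gamma(\R;H^{1/2+2/\gamma})$. This suffices, because
$H^{1/2+2/\gamma}\subset L^\rho$ and $H^{3/2}\subset\cK$.

\pf{Step 3. Near the paraboloid.} By symmetry it is enough to treat
$u=Gf_1$. Write $\xi=(\xi_1,\xi')$ and $\eta=(\eta_1,\eta')$. On the
support of $\wh f_1$,
\[
 k^2:=\nu-|\eta'|^2=\eta_1^2+(\nu-|\eta|^2)\ge\frac{|\eta|^2}{4d},
 \qquad\mbox{so that}\quad k\ge c\jp\eta .
\]
Note that $k$ does not depend on $\eta_1$. Let a tilde denote the Fourier
transform in $(t,\xi')$ only. For $\epsilon>0$ the equation becomes the
ordinary differential equation
$(\partial_1^2+k^2-i\epsilon)\wt u_\epsilon=-i\wt f_1$. Solving it and
letting $\epsilon\downarrow0$, we find
\begin{equation}\label{ode}
 \wt u(\nu,\xi_1,\eta')=\frac1{2k}\int_\R e^{-ik|\xi_1-a|}\,
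 \wt f_1(\nu,a,\eta')\,da .
\end{equation}
Now invert the transform and substitute $\nu=k^2+|\eta'|^2$,
$d\nu=2k\,dk$. This represents $u$ as a superposition of free waves cut
off to half-spaces:
\[
 u(t,\xi)=\sum_\pm\int_\R{\bf 1}_{\{\pm(\xi_1-a)>0\}}\,
 \big(S(t)\varphi_a^\pm\big)(\xi)\,da .
\]
Here the Fourier transform of $\varphi_a^\pm$ equals
$e^{\pm ika}\wt f_1(k^2+|\eta'|^2,a,\eta')$ at the points $(\mp k,\eta')$
with $k>0$, and vanishes elsewhere. In particular,
$|\varphi_a^\pm|_2\le C\|k^{-1/2}\wt f_1(\cdot,a,\cdot)\|_{L^2}$. We use
Minkowski's inequality and \eqref{KT}, then the Cauchy--Schwarz inequality
with weight $\jp a$ and Plancherel's theorem in $a$, to get
\[
 \|u\|_{L^\gamma(\R;L^\rho)}
 \le C\int_\R\|k^{-1/2}\wt f_1(\cdot,a,\cdot)\|_{L^2}\,da
 \le C\big\|k^{-1/2}(|\wh f_1|+|\partial_{\eta_1}\wh f_1|)\big\|_{L^2}
 \le CA .
\]
Finally, \eqref{ode} also holds for $\Lambda u$ and $\Lambda f_1$. Since
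$\jp{\xi_1}^{-2}$ is integrable, the same argument gives
\begin{align*}
 \|\jp\xi^{-1}\Lambda u\|_{L^2(\R^{1+d})}
 &\le C\sup_{\xi_1}\|\Lambda u\|_{L^2_{t,\xi'}}
 \le C\int_\R\|k^{-1}\wt{\Lambda f_1}(\cdot,a,\cdot)\|_{L^2}\,da\\
 &\le C\big\|k^{-1}\jp\eta^{1/2}
 (|\wh f_1|+|\partial_{\eta_1}\wh f_1|)\big\|_{L^2}\le CA .
\end{align*}
This proves \eqref{goal}, and with it the lemma. \epf

\end{document}
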